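\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstmax}{\mathrm{C}^*_{u,\max}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
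\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Separable \cstar-algebras inside Roe algebras and group algebras]{Embeddings of separable \cstar-algebras into maximal uniform Roe algebras and group \cstar-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Very few von Neumann algebras embed into the uniform Roe algebra of a uniformly locally finite metric space, or into its maximal version. We show that, for the maximal version, separable \cstar-algebras meet no obstruction at all: there is a single such space whose maximal uniform Roe algebra contains every separable \cstar-algebra.

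This is deduced from our main result, a universality theorem for discrete groups. Every separable \cstar-algebra $A$ is isomorphic to a hereditary subalgebra of the full \cstar-algebra of a finitely generated group with property (T), and the stabilization of $A$ is isomorphic to an ideal of that algebra. In particular, every separable unital \cstar-algebra is a corner of a group \cstar-algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S.Intro}

\subsection{Uniform Roe algebras and group \cstar-algebras}

All metric spaces in this paper are \emph{uniformly locally finite} (\emph{u.l.f.}), meaning that $\sup_x|B_r(x)|<\infty$ for every $r>0$. If $X$ is such a space, a bounded operator on $\ell_2(X)$ has \emph{finite propagation} if its matrix entries vanish at all pairs of points which are more than some fixed distance apart. These operators form a $*$-algebra $\C_u[X]$, which has two natural completions.

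\begin{definition}
The \emph{uniform Roe algebra} $\cstu(X)$ is the closure of $\C_u[X]$ in $\cB(\ell_2(X))$. The \emph{maximal uniform Roe algebra} $\cstmax(X)$ is the completion of $\C_u[X]$ for the supremum of the seminorms given by all of its $*$-representations on Hilbert spaces.
\end{definition}

The first algebra comes from Roe's index theory on open manifolds (\cite{Roe}). Maximal completions were introduced in connection with the Novikov conjecture (\cite{GWY}, see also \cite{SW}), and they are the setting for geometric property (T) (\cite{WY}). The two algebras are related in the same way as the reduced and the full \cstar-algebra of a group.

\begin{definition}
The \emph{full \cstar-algebra} $\cst(G)$ of a discrete group $G$ is the completion of $\C[G]$ for the supremum of the seminorms given by all unitary representations of $G$.
\end{definition}

These algebras are all generated by combinatorial data: partial bijections in one case, and a multiplication table in the other. It is natural to ask how much of the class of all \cstar-algebras can be reached in this way.

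\subsection{Goals}

Baudier, Braga, Farah, Vignati, and Willett \cite{BBFVW} studied this question for von Neumann algebras. They proved that a von Neumann algebra which embeds into $\cstu(X)$, or into the larger quasi-local algebra of $X$, is a product of matrix algebras. Ozawa \cite{Ozawa} then showed that $\prod_n\mathrm M_n(\C)$ embeds into the quasi-local algebra of an expander, but never into $\cstu(X)$ or $\cstmax(X)$.

These obstructions say nothing about separable algebras, for which the best results are due to Nishikawa \cite[Theorem C]{Nishikawa}. He showed that every separable \cstar-algebra embeds into a quasi-local algebra. He also showed that every separable \emph{quasidiagonal} \cstar-algebra embeds into a uniform Roe algebra,\footnote{Nishikawa works with the largest u.l.f.\ coarse structure on $\N$. A separable subalgebra of the associated algebra involves only countably many entourages, so it lies in $\cstu(X)$ for a u.l.f.\ metric space $X$.} and hence into the reduced \cstar-algebra of an \'etale groupoid. He left open whether quasidiagonality can be removed. Quasi-local algebras are in general not generated by partial bijections, so these results do not settle the following.

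\begin{problem}\label{Prob}
Does every separable \cstar-algebra embed into a completion of $\C_u[X]$ for some u.l.f.\ metric space $X$? Does it embed into the \cstar-algebra of an \'etale groupoid, or even of a discrete group?
\end{problem}

We answer these questions affirmatively, using maximal completions. Nishikawa's question for the reduced completion $\cstu(X)$ is not answered here (see Remark \ref{R.Reduced}).

\subsection{Results}

By an \emph{embedding} we mean an injective $*$-homomorphism, not necessarily unital. For groups we obtain much more than an embedding. The following is our main result.

\begin{theorem}\label{T.Group}
Let $A$ be a separable \cstar-algebra. There is a finitely generated group $G$ with property (T) such that $A$ is isomorphic to a hereditary subalgebra of $\cst(G)$, and the ideal generated by this subalgebra is isomorphic to $A\otimes\cK(\ell_2)$. In particular, if $A$ is unital, then
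\[
A\cong p\,\cst(G)\,p
\]
for a projection $p\in\cst(G)$. The number of generators of $G$ can be bounded independently of $A$.
\end{theorem}

Thus, up to Morita equivalence, the ideals of full \cstar-algebras of finitely generated groups are exactly the separable \cstar-algebras. A property which passes to hereditary subalgebras holds for all of these group algebras only if it holds for all separable \cstar-algebras. The theorem also shows that, in the following sense, the representation theory of Kazhdan groups is as complicated as it could be.

\begin{corollary}\label{C.Dual}
The spectrum of any separable \cstar-algebra is homeomorphic to an open subset of the unitary dual of a finitely generated group with property (T). This applies in particular to every second countable locally compact Hausdorff space.
\end{corollary}

The group in Theorem \ref{T.Group} has to depend on $A$, and separability cannot be dropped (see \S\ref{S.Restrictions}). For exact algebras, however, one well-behaved group is enough.

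\begin{corollary}\label{C.Hyperbolic}
There is a hyperbolic group whose full \cstar-algebra contains every separable exact \cstar-algebra.
\end{corollary}

We now return to metric spaces. If $X$ has Yu's property A, then $\cstmax(X)$ coincides with $\cstu(X)$ and is nuclear (see \cite{SW} and \cite[Theorem 5.5.7]{BrownOzawa}), so all of its subalgebras are exact. For recent work on the converse, that is, on when the kernel of the map from the maximal to the reduced algebra is nonzero, see \cite{FLZ,DT}. Our second theorem shows how large this kernel can be.

\begin{theorem}\label{T.Roe}
There is a u.l.f.\ metric space $X$ such that every separable \cstar-algebra $A$ embeds into $\cstmax(X)$. More precisely, $(\ell_\infty/c_0)\otimes A$ embeds into the kernel of the canonical map $\cstmax(X)\to\cstu(X)$.
\end{theorem}

The space is the coarse disjoint union of the Cayley graphs of all finite groups on a fixed number of generators. Together with Ozawa's theorem, Theorem \ref{T.Roe} gives a consistent answer to the maximal version of the question studied in \cite{BBFVW}, and the answer differs from the reduced one.

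\begin{corollary}\label{C.vN}
Assume the Continuum Hypothesis. A von Neumann algebra with separable predual embeds into the maximal uniform Roe algebra of some u.l.f.\ metric space if and only if it is a finite direct sum of matrix algebras over abelian von Neumann algebras. In particular, $L_\infty[0,1]$ admits such an embedding.
\end{corollary}

\subsection{Methods}

A unital \cstar-algebra is spanned by its unitary group $U$, so it is a quotient of $\cst(U)$. The difficulty in going the other way is that a group records only multiplicative relations. An additive relation such as $u_1+u_2+u_3=0$ fails in the trivial representation, and therefore in $\cst(U)$. We construct a larger group $G$, and a projection $P\in\cst(G)$ under which all additive relations are restored. The group acts on $H\otimes\ell_2(Y)$, where $H$ is the Hilbert space of $U$ and $Y$ is a countable vector space over the field with two elements. In this representation, $P$ is the projection onto $H\otimes\delta_0$. There are three steps.

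First, we find a large group with property (T) which fixes $H\otimes\delta_0$. We start with a linear group, which has property (T) by the theorem of Ershov and Jaikin-Zapirain \cite{EJ}. We add copies of a point stabilizer in Thompson's group $V$, and then diagonal operators with entries in $U$. Property (T) survives because the new generators give rise to \emph{commuting} projections. The main tool is Lemma \ref{L.Mult}, a discrete relative of the multiplicativity theorems of Ismagilov and Olshanski for infinite-dimensional groups (see \cite{Neretin}).

Second, we add a single operator $r$ which is a linear combination of four translations of $Y$. We show that the representations in which $r$ remains equal to this linear combination are isolated by a spectral gap. The gap comes from the fact that $t^{\rank(\cdot)}$ is positive definite on matrices of all sizes over a finite field only for special values of $t$; this is familiar from \cite{Skudlarek,Delsarte}. Nishikawa \cite{Nishikawa} also isolates linear structure by a spectral gap, using the Ornstein--Uhlenbeck semigroup in one concrete representation. We need a gap which holds in every representation of the group.

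Third, a sum of unitaries can be realized, up to a scalar, as a matrix entry of an element of $G$. This device is standard in quantum computing (\cite{CW}). We express the vanishing of that entry as the commutation of two group elements.

To deduce Theorem \ref{T.Roe}, we replace $G$ by a group which is a limit of finite groups. This uses a version of the Rips construction \cite{Rips} with a Kazhdan kernel, in the spirit of \cite{OW,BO}, together with the residual finiteness of small cancellation groups (\cite{Wise,Agol}).

\subsection*{Outline of the paper}
Notation and facts on Kazhdan projections are collected in \S\ref{S.Prelim}. The first step above is carried out in \S\ref{S.Cantor}, and the other two in \S\ref{S.Linear}. Theorem \ref{T.Group} and its corollaries are proved in \S\ref{S.Separable}. Finally, \S\ref{S.Roe} treats maximal uniform Roe algebras.

\section{Preliminaries}\label{S.Prelim}

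\subsection{Notation}
Groups are discrete, ideals are closed and two-sided unless the ambient algebra is not complete, $\N=\{1,2,\dots\}$, and $\F$ is the field with two elements. For $g\in G$ we write $[g]$ for the corresponding unitary in $\cst(G)$. The brackets matter: our groups will consist of operators, and $g+h$ is then an operator which must not be confused with $[g]+[h]$. If $\Sigma\leq G$, then $\cst(\Sigma)$ is a subalgebra of $\cst(G)$ and is the range of a conditional expectation (\cite[\S2.5]{BrownOzawa}).

We let $\cst(G)$ act on the space $\cH_G$ of its universal representation. For $\Sigma\leq G$, we write $p_\Sigma\in\cB(\cH_G)$ for the projection onto the $\Sigma$-fixed vectors. In general $p_\Sigma$ does not belong to $\cst(G)$. When it does, every representation of $G$ sends it to the projection onto the $\Sigma$-fixed vectors, since every representation is a direct sum of subrepresentations of $\cH_G$.

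\subsection{Kazhdan projections}
We refer to \cite{BHV} for property (T). Groups with this property are also called \emph{Kazhdan groups}, and they are finitely generated. The following facts are standard; for \eqref{K.T} see \cite{AW,Valette}.

\begin{proposition}\label{P.Kazhdan}
Let $\Sigma$ and $\Sigma'$ be subgroups of a group $G$.
\begin{enumerate}
\item\label{K.hull} For $\xi\in\cH_G$, the vector $p_\Sigma\xi$ lies in the closed convex hull of the $\Sigma$-orbit of $\xi$.
\item\label{K.normal} We have $[g]p_\Sigma[g]^*=p_{g\Sigma g^{-1}}$ for all $g\in G$. If $\Sigma'$ normalizes $\Sigma$, then $p_\Sigma p_{\Sigma'}=p_{\Sigma'}p_\Sigma=p_{\Sigma\Sigma'}$.
\item\label{K.T} $G$ has property (T) if and only if $p_G\in\cst(G)$. Consequently, if $\Sigma$ has property (T), then $p_\Sigma\in\cst(G)$.
\item\label{K.summand} If $\Sigma$ is normal and has property (T), then $p_\Sigma$ is central in $\cst(G)$ and $p_\Sigma\cst(G)\cong\cst(G/\Sigma)$.\qed
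\end{enumerate}
\end{proposition}

For a unital ring $R$, let $\EL_n(R)$ be the group generated by the elementary matrices $E_{kl}(t)$, where $k\neq l$ and $t\in R$. Our source of Kazhdan groups is the following.

\begin{theorem}[Ershov and Jaikin-Zapirain {\cite[Theorem 1.1]{EJ}}]\label{T.EJ}
If $R$ is a finitely generated unital associative ring and $n\geq3$, then $\EL_n(R)$ has property (T).\qed
\end{theorem}

The next observation lets us replace a subgroup by a smaller one which commutes with more elements.

\begin{lemma}\label{L.Absorb}
Let $M\leq N$ and $\Sigma$ be subgroups of $G$. If every finite subset of $N$ can be conjugated into $M$ by an element of $\Sigma$, then $p_Mp_\Sigma=p_Np_\Sigma$.
\end{lemma}

\begin{proof}
Let $\xi$ be fixed by $\Sigma$. If $F\leq N$ is finitely generated, pick $\sigma\in\Sigma$ with $\sigma F\sigma^{-1}\leq M$. Then $\|p_F\xi\|=\|p_{\sigma F\sigma^{-1}}\xi\|\geq\|p_M\xi\|$. The net $(p_F)_F$ decreases to $p_N$, so $\|p_N\xi\|\geq\|p_M\xi\|$. Since $p_N\leq p_M$, this forces $p_N\xi=p_M\xi$.
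\end{proof}

\subsection{Necessary restrictions}\label{S.Restrictions}
Theorem \ref{T.Group} cannot be improved in several obvious directions. The embedding cannot in general be unital, as $\cst(G)$ has a character. The full algebra cannot be replaced by the reduced one, which has a faithful trace. No single countable group works for all $A$, because no separable \cstar-algebra contains all the others (\cite{JP}). Lastly, the theorem fails for nonseparable algebras even if uncountable groups are allowed.

\begin{proposition}
No infinite-dimensional von Neumann algebra embeds into the full \cstar-algebra of a discrete group.
\end{proposition}

\begin{proof}
Otherwise $\ell_\infty\subseteq\cst(G)$ for some $G$. Choose a countable subgroup $G_0$ such that $\cst(G_0)$ contains the minimal projections $q_n$ of $\ell_\infty$, and let $E$ be the conditional expectation onto $\cst(G_0)$. For $a=(a_n)_n\in\ell_\infty$ we have $q_nE(a)=E(q_na)=a_nq_n$. So $E$ is isometric on $\ell_\infty$, although its range is separable.
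\end{proof}

\section{Kazhdan groups acting on the Cantor set}\label{S.Cantor}

The following notation is fixed until the end of \S\ref{S.Linear}. Let
\[
I=\{1,2,3,4\}\times\N\times\N\quad\text{and}\quad Z=\F^I,
\]
so $Z$ is a Cantor set. Let $Y\subseteq Z$ be the dense subspace of finitely supported vectors. For $y\in Y$, let $\tau_y\colon Z\to Z$ be the translation by $y$; it is its own inverse. Let $\cC$ be the family of nonempty clopen subsets of $Z$ which do not contain $0$.

Given a group $U$, let $C(Z,U)$ be the group of locally constant maps from $Z$ to $U$, and put
\[
N(U)=\{f\in C(Z,U)\mid f(0)=1\}.
\]
Homeomorphisms of $Z$ which fix $0$ act on $N(U)$ by $\lambda\cdot f=f\circ\lambda^{-1}$. For $u\in U$ and a clopen set $C$, we write $u_C$ for the map equal to $u$ on $C$ and to $1$ elsewhere. This section is devoted to the following theorem.

\begin{theorem}\label{T.Cantor}
There is a group $L$ of homeomorphisms of $Z$, fixing $0$ and preserving $Y$, with the following properties.
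\begin{enumerate}
\item\label{L.trans} $L$ acts transitively on $\cC$.
\item\label{L.cocycle} $\tau_{\lambda(y)}\lambda\tau_y\in L$ for all $\lambda\in L$ and $y\in Y$.
\item\label{L.T} $L$ has property (T).
\item\label{L.lamp} If a group $U$ is generated by finitely many elements $s$ with $s^4=1$, then $N(U)\rtimes L$ has property (T).
\end{enumerate}
\end{theorem}

\subsection{A linear Kazhdan group}
We call the four sets $I_k=\{k\}\times\N\times\N$ \emph{blocks}, and the sets $\{k\}\times\{j\}\times\N$ \emph{tapes}. The tapes in the first block are denoted by $T_j=\{1\}\times\{j\}\times\N$.

Let $\cR$ be the ring of square matrices over $\F$, indexed by $\N\times\N$, with finitely many nonzero entries in each row and column. We view elements of $\mathrm M_4(\cR)$ as $I\times I$ matrices. The group $\GL_4(\cR)$ then acts on $Z$ by linear homeomorphisms which preserve $Y$. We identify permutations of $I$ with permutation matrices.

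\begin{lemma}\label{L.Perm}
Every permutation of $I$ belongs to $\EL_4(\cR)$.
\end{lemma}

\begin{proof}
Call an involution a \emph{swap} if it exchanges a subset of $I_k$ with a subset of $I_l$, for some $k\neq l$, and fixes all other points. If $t\in\cR$ is the corresponding partial permutation matrix, then the swap equals $E_{kl}(t)E_{lk}(t^{\mathsf T})E_{kl}(t)$. An involution supported in one block is conjugate to a swap by a swap. Any involution is a finite product of involutions of these two kinds, as one sees by sorting its transpositions according to the blocks they meet. Finally, every permutation is a product of two involutions.
\end{proof}

Fix the following seven permutations of $I$.
\begin{enumerate}[label=(\alph*)]
\item An infinite cycle passing through all points of $I$, and the transposition of two consecutive points of this cycle. The group they generate contains all finitely supported permutations.
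\item Permutations $\sigma_2$ and $\sigma_4$ which fix $I_1$ pointwise and satisfy $\sigma_k(I_3)=I_3\cup I_k$.
\item Permutations $\alpha_1,\alpha_2,\alpha_3$ which permute the tapes without changing the last coordinate, and satisfy
\[
\alpha_1(I_1)=I_2,\qquad\alpha_2(I_1)=I_1\cup I_2,\qquad\alpha_3(T_j)=T_{j+1}\ \text{ for all }j\in\N.
\]
\end{enumerate}
By Lemma \ref{L.Perm}, there is a finitely generated unital subring $R\subseteq\cR$, which we take to contain a matrix unit, such that
\[
\Lambda:=\EL_4(R)
\]
contains these permutations. By Theorem \ref{T.EJ}, $\Lambda$ has property (T). It contains a matrix which differs from the identity in a single entry, and all finitely supported permutations. So it contains every invertible matrix which differs from the identity in finitely many entries. In particular, for every $m$, \emph{$\Lambda$ acts transitively on the linearly independent $m$-tuples in $Y$.}

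For $J\subseteq I$, let $\Lambda_J$ be the subgroup of those matrices in $\Lambda$ which agree with the identity outside $J\times J$. If $G$ is a group containing $\Lambda$ and $g\in G$, we put
\[
\Theta(g):=p_\Lambda[g]p_\Lambda\in\cst(G).
\]
This contraction does not change when $g$ is conjugated by an element of $\Lambda$.

\begin{lemma}\label{L.Mult}
Let $G$ be a group containing $\Lambda$. Suppose that $g\in G$ commutes with $\Lambda_{I\setminus I_1}$ and that $h\in G$ commutes with $\Lambda_{I\setminus I_2}$. Then
\[
\Theta(hg)=\Theta(h)\Theta(g)\quad\text{and}\quad\Theta(gh)=\Theta(g)\Theta(h).
\]
\end{lemma}

\begin{proof}
Let $\xi\in\cH_G$ be fixed by $\Lambda$, and let $\eta=[g]\xi$. Then $\eta$ is fixed by $\Lambda_{I\setminus I_1}$, and in particular by $\sigma_2$ and $\sigma_4$. Let $q$ be the projection onto the $\Lambda_{I_1\cup I_3}$-fixed vectors. For $k\in\{2,4\}$, the operator $q_k=[\sigma_k]q[\sigma_k]^*$ is the projection onto the $\Lambda_{I_1\cup I_3\cup I_k}$-fixed vectors. Thus $q_k\leq q$ and $\|q_k\eta\|=\|q\eta\|$, and therefore $q_k\eta=q\eta$.

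It follows that $q\eta$ is fixed by $E_{1k}(t)$ and $E_{k1}(t)$ for all $k\in\{2,3,4\}$ and $t\in R$. These matrices generate $\Lambda$, since $E_{kl}(t)$ is the commutator of $E_{k1}(t)$ and $E_{1l}(1)$ when $1,k,l$ are distinct. Hence $q\eta=p_\Lambda q\eta=p_\Lambda\eta$. As $[h]$ commutes with $q$, we get
\[
p_\Lambda[h]\eta=p_\Lambda q[h]\eta=p_\Lambda[h]q\eta=p_\Lambda[h]p_\Lambda\eta.
\]
This is the first identity. The second follows by applying the first to $g^{-1}$ and $h^{-1}$ and taking adjoints.
\end{proof}

\subsection{Adding Thompson's group}
The group $\Lambda$ preserves the Haar measure of $Z$, so it is not transitive on $\cC$. To remedy this we use Thompson's group $V$. It consists of the homeomorphisms of $\F^\N$ which are locally given by replacing one finite prefix with another. It is finitely generated (see \cite{CFP}), it preserves the set of finitely supported sequences, and it contains the translations by such sequences. Let $V_0\leq V$ be the stabilizer of the zero sequence.

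\begin{lemma}\label{L.V}
The group $V_0$ is finitely generated, and it acts transitively on the nonempty clopen subsets of $\F^\N$ which do not contain $0$.
\end{lemma}

\begin{proof}
Let $D_n$ be the set of sequences which do not begin with $n$ zeros, and let $V(D_n)\cong V$ consist of the elements of $V$ which are the identity outside $D_n$. Define $t\in V_0$ by $0\omega\mapsto00\omega$, $10\omega\mapsto01\omega$, and $11\omega\mapsto1\omega$. Every element of $V_0$ agrees with a power of $t$ near $0$, and $V(D_{n+1})=t^nV(D_1)t^{-n}$. So $t$ and $V(D_1)$ generate $V_0$. Any two sets as in the statement are nonempty proper clopen subsets of some $D_n$, and $V(D_n)$ is transitive on those.
\end{proof}

If $v\in V_0$ and $J\subseteq I$ is a union of tapes, let $v^J$ be the homeomorphism of $Z$ which applies $v$ on each tape in $J$ and leaves the other coordinates alone. Since $v(0)=0$, it fixes $0$ and preserves $Y$. We define
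\[
L:=\big\langle\,\Lambda,\ v^{I_1}\ (v\in V_0)\,\big\rangle.
\]

\begin{proof}[Proof of Theorem \ref{T.Cantor}]
Let $v\in V_0$. Conjugating $v^{I_1}$ by $\alpha_1$, $\alpha_2$, and $\alpha_3$ gives $v^{I_2}$, $v^{I_1}v^{I_2}$, and $v^{I_1\setminus T_1}$ respectively. Hence $L$ contains $v^{T_1}$ and, conjugating further by $\alpha_3$, all of the maps $v^{T_j}$.

\eqref{L.trans} A set in $\cC$ depends on finitely many coordinates. After applying a finitely supported permutation, we may assume that they lie in $T_1$. Now apply Lemma \ref{L.V} to this tape.

\eqref{L.cocycle} Put $c(\lambda,y)=\tau_{\lambda(y)}\lambda\tau_y$. Since $c(\lambda\lambda',y)=c(\lambda,\lambda'(y))c(\lambda',y)$, it is enough to consider $\lambda\in\Lambda$ and $\lambda=v^{I_1}$. In the first case $c(\lambda,y)=\lambda$. In the second, $c(\lambda,y)$ is the identity outside $I_1$ and acts on each $T_j$ by an element of $V_0$. This element equals $v$ if $y$ vanishes on $T_j$, which is the case for all but finitely many $j$. So $c(\lambda,y)\in L$.

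\eqref{L.T} We work in an arbitrary group $G$ containing $L$. Note that $v^{I_k}$ commutes with $\Lambda_{I\setminus I_k}$. For $v,w\in V_0$, Lemma \ref{L.Mult} gives
\[
\Theta(v^{I_1})\Theta(w^{I_1})=\Theta(v^{I_1})\Theta(w^{I_2})=\Theta(v^{I_1}w^{I_2})=\Theta(w^{I_2}v^{I_1})=\Theta(w^{I_1})\Theta(v^{I_1}).
\]
For $w=v$, the middle term equals $\Theta(v^{I_1})$, by conjugation with $\alpha_2$. So the operators $\Theta(v^{I_1})$ are commuting contractive idempotents, that is, commuting projections. The range of $\Theta(v^{I_1})$ consists of the vectors fixed by both $\Lambda$ and $v^{I_1}$. Therefore, if $F$ is a finite generating set of $V_0$, then
\begin{equation}\label{Eq.pL}
p_L=\prod_{v\in F}\Theta(v^{I_1})\in\cst(G).
\end{equation}
Taking $G=L$, we see that $L$ has property (T).

\eqref{L.lamp} We work in $K=N(U)\rtimes L$. Let $S$ be the given generating set of $U$. For $s\in S$, let $N_s=N(\langle s\rangle)$. These subgroups generate $N(U)$ and are normalized by $L$. Hence $q_s:=p_{N_s}p_L$ is a projection, and the ranges of the projections $q_s$ intersect in the range of $p_K$.

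\begin{claim}
The projections $q_s$ commute, and so $p_K=\prod_{s\in S}q_s$.
\end{claim}

\begin{proof}
Let $s,t\in S$ be distinct, and fix disjoint sets $C,D\in\cC$. Let $M_s\leq N_s$ and $M_t\leq N_t$ be the subgroups of maps supported in $C$ and in $D$ respectively. The members of a finite subset of $N_s$ are all supported in one member of $\cC$. So \eqref{L.trans} and Lemma \ref{L.Absorb} give $q_s=p_{M_s}p_L$, and likewise $q_t=p_{M_t}p_L$. Since $p_Lq_t=q_t$, we obtain $q_sq_t=p_{M_s}p_{M_t}p_L$. Similarly $q_tq_s=p_{M_t}p_{M_s}p_L$. These are equal because $M_s$ and $M_t$ commute.
\end{proof}

Fix $C\in\cC$ and let $\xi$ be fixed by $L$. Since $s^4=1$, each $f\in N_s$ is a product of at most three maps $s_D$ with $D\in\cC$, and each of these is $L$-conjugate to $s_C$. Hence $\|[f]\xi-\xi\|\leq3\|[s_C]\xi-\xi\|$. By Proposition \ref{P.Kazhdan}\eqref{K.hull}, the same bound holds for $\|q_s\xi-\xi\|$. The claim now gives
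\[
\|\xi-p_K\xi\|\leq3\sum_{s\in S}\|[s_C]\xi-\xi\|.
\]
Consider the positive element $a=\sum_{s\in S}p_L(1-[s_C])^*(1-[s_C])p_L$ of $\cst(K)$. It is supported on $p_L-p_K$, and the last inequality shows that $9|S|a\geq p_L-p_K$. By continuous functional calculus, $p_L-p_K\in\cst(K)$. Hence $p_K\in\cst(K)$, as required.
\end{proof}

\section{Linear relations inside group \cstar-algebras}\label{S.Linear}

In this section, $H$ is a nonzero Hilbert space and $U$ is a group of unitaries on $H$. We assume that $U$ contains the scalar $\zeta:=i1_H$, and that it is generated by a finite set $S$ of elements $s$ with $s^4=1$. We write $\Q U$ for the rational linear span of $U$ \emph{inside $\cB(H)$}. It is a $*$-algebra over $\Q[i]$. The next theorem is the technical core of the paper.

\begin{theorem}\label{T.Linear}
There are a group $G$ with property (T), a projection $P\in\cst(G)$, and a unital $\Q[i]$-linear $*$-homomorphism $\pi\colon\Q U\to P\cst(G)P$ with the following properties.
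\begin{enumerate}
\item\label{Lin.dense} The range of $\pi$ is dense, and $\|\pi(a)\|\geq\|a\|$ for all $a\in\Q U$.
\item\label{Lin.ideal} The ideal generated by $P$ is isomorphic to $P\cst(G)P\otimes\cK(\ell_2)$, by a map which sends each $a\in P\cst(G)P$ to $a\otimes e$ for a fixed rank one projection $e$.
\item\label{Lin.gen} The number of generators of $G$ is bounded in terms of $|S|$.
\end{enumerate}
\end{theorem}

\subsection{The group}
We let $C(Z,U)$ act on $H\otimes\ell_2(Y)$ by $f(\xi\otimes\delta_y)=f(y)\xi\otimes\delta_y$, and we identify $U$ with the constant maps. Operators on $\ell_2(Y)$, such as the permutations given by elements of $L$ and by translations, act on the second factor. In this way
\[
K:=N(U)\rtimes L
\]
becomes a group of unitaries on $H\otimes\ell_2(Y)$. It has property (T) by Theorem \ref{T.Cantor}. For $y,y'\in Y$, consider the operator
\[
r(y,y'):=\tfrac12\,(1+\tau_y+\tau_{y'}-\tau_{y+y'}).
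\]
The Fourier transform turns $\tau_y$ into the function $\phi\mapsto(-1)^{\phi(y)}$ on the dual space of $Y$, and it turns $r(y,y')$ into $\phi\mapsto(-1)^{\phi(y)\phi(y')}$. So the operators $r(y,y')$ are commuting self-adjoint unitaries, and $y\otimes y'\mapsto r(y,y')$ extends to a homomorphism on the additive group $Y\otimes_\F Y$. Moreover, $\lambda r(y,y')\lambda^{-1}=r(\lambda y,\lambda y')$ for $\lambda\in\Lambda$.

Fix distinct indices $j,j'\in I_2$, and let $x,x'\in Y$ be the corresponding basis vectors. Define
\[
r:=r(x,x')\quad\text{and}\quad G:=\langle K,r\rangle.
\]
The sign functions $\eps(z)=(-1)^{z_j}$ and $\eps'(z)=(-1)^{z_{j'}}$ belong to $N(U)$, as $-1_H=\zeta^2\in U$. Conjugation by $\eps$ changes the sign of $\tau_x$ and fixes $\tau_{x'}$, while conjugation by $\eps'$ does the opposite. This gives the relations
\begin{equation}\label{Eq.signs}
\eps r\eps=\tau_{x'}r,\qquad\eps'r\eps'=\tau_xr,\qquad\eps\eps'r\eps'\eps=\zeta^2\tau_{x+x'}r.
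\end{equation}
In particular $\tau_x\in G$. Conjugating by $\Lambda$, we see that $G$ contains all translations $\tau_y$, as well as all $r(y,y')$ with $y,y'$ linearly independent. It also contains $U$, because $u=u_C\,\tau_xu_C\tau_x$ for $C=\{z\mid z_j=1\}$. So it contains $C(Z,U)$.

\subsection{The projection}
We obtain $P$ from the self-adjoint contraction
\[
\beta:=\Theta(r)=p_\Lambda[r]p_\Lambda.
\]
To locate its spectrum we use a known identity (compare \cite{Delsarte}), whose proof is short enough to include.

\begin{lemma}\label{L.Rank}
For all $m\in\N$ we have the polynomial identity
\[
\sum_{a\in\mathrm M_m(\F)}(-1)^{\tr(a)}t^{\rank(a)}=\prod_{k=0}^{m-1}(1-2^kt).
\]
\end{lemma}

\begin{proof}
Both sides have degree at most $m$ and constant term $1$. So it suffices to show that the left side vanishes at $t=2^{-k}$ for $0\leq k<m$. If $v,w\in\F^m$ are independent and uniformly distributed, then the expectation of $(-1)^{\tr(avw^{\mathsf T})}$ is the probability that $av=0$, which is $2^{-\rank(a)}$. Let $b$ be a sum of $k$ independent copies of $vw^{\mathsf T}$. The left side at $t=2^{-k}$ is then the expectation of $\sum_a(-1)^{\tr(a(1+b))}$. This sum is always zero, since $\rank(b)<m$ implies $1+b\neq0$.
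\end{proof}

\begin{lemma}\label{L.Gap}
The spectrum of $\beta$ is contained in $[-1,\frac14]\cup\{\frac12,1\}$, and $\beta$ commutes with $p_K$.
\end{lemma}

\begin{proof}
We first check that if $y_1,y_1',\dots,y_k,y_k'\in Y$ are linearly independent, then
\begin{equation}\label{Eq.power}
\Theta\big(r(y_1,y_1')\cdots r(y_k,y_k')\big)=\beta^k.
\end{equation}
After conjugating by an element of $\Lambda$, we may assume that $(y_k,y_k')=(x,x')$ and that all the other vectors are supported in $I_1$. If $y$ and $y'$ are supported in $I_l$, then $r(y,y')$ commutes with $\Lambda_{I\setminus I_l}$. So \eqref{Eq.power} follows from Lemma \ref{L.Mult} by induction on $k$.

Now fix linearly independent vectors $y_1,y_1',\dots,y_m,y_m'$. For $a\in\mathrm M_m(\F)$, put $r_a=\prod_{k,l}r(y_k,y_l')^{a_{kl}}$. The tensor $\sum_{k,l}a_{kl}\,y_k\otimes y_l'$ is a sum of $\rank(a)$ elementary tensors whose $2\rank(a)$ factors are linearly independent. Hence $\Theta(r_a)=\beta^{\rank(a)}$, where $\beta^0=p_\Lambda$. As $a\mapsto r_a$ is a homomorphism on the additive group $\mathrm M_m(\F)$, the element $2^{-m^2}\sum_a(-1)^{\tr(a)}[r_a]$ is a projection. Compressing it by $p_\Lambda$ and using Lemma \ref{L.Rank}, we find that
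\[
\prod_{k=0}^{m-1}(p_\Lambda-2^k\beta)\geq0.
\]
For $m=2$ this excludes the interval $(\frac12,1)$ from the spectrum of $\beta$, and for $m=3$ it excludes $(\frac14,\frac12)$.

For the second assertion, write $N=N(U)$ and recall that $p_K=p_Np_L$. Since $r$ commutes with each $v^{I_1}$, Lemma \ref{L.Mult} and \eqref{Eq.pL} show that $\beta$ commutes with $p_L$. Let $M\leq N$ consist of the maps which do not depend on the coordinates $j$ and $j'$. Then $r$ commutes with $M$. A finite subset of $N$ depends on finitely many coordinates, so it is conjugated into $M$ by a finitely supported permutation. By Lemma \ref{L.Absorb}, $p_Mp_\Lambda=p_Np_\Lambda$. The right side is self-adjoint since $\Lambda$ normalizes $N$, so it also equals $p_\Lambda p_M$. Therefore
\[
p_N\beta=p_\Lambda p_M[r]p_\Lambda=p_\Lambda[r]p_Mp_\Lambda=\beta p_N.\qedhere
\]
\end{proof}

By Lemma \ref{L.Gap}, the spectral projection $\chi_{\{1/2\}}(\beta)$ belongs to $\cst(G)$ and commutes with $p_K$. The element $\zeta$ is central in $G$ and has order four, so $\chi_{\{i\}}([\zeta])$ is a central projection in $\cst(G)$. We define
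\[
P:=\chi_{\{i\}}([\zeta])\,\chi_{\{1/2\}}(\beta)\,p_K\in\cst(G).
\]
Each $u\in U$ commutes with $\Lambda$ and $r$ and normalizes $K$, so $[u]$ commutes with $P$. Hence
\[
\pi(u):=[u]P
\]
defines a homomorphism from $U$ to the unitary group of $P\cst(G)P$. It satisfies $\pi(\zeta)=iP$, and therefore $\pi(-u)=-\pi(u)$.

\subsection{Rigidity under the projection}
The next lemma says that, on the subspace generated by the range of $P$, the group $G$ acts by the same formulas that were used to define it.

\begin{lemma}\label{L.Rigid}
The formula $W(\xi\otimes\delta_y)=[\tau_y]\xi$ defines an isometry $W$ from $P\cH_G\otimes\ell_2(Y)$ onto a $G$-invariant subspace of $\cH_G$. The representation $g\mapsto\tilde g:=W^*[g]W$ satisfies
\[
\tilde f(\xi\otimes\delta_y)=\pi(f(y))\xi\otimes\delta_y,\qquad\tilde\lambda=1\otimes\lambda,\qquad\tilde r=1\otimes r
\]
for all $f\in C(Z,U)$ and $\lambda\in L$.
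\end{lemma}

\begin{proof}
Let $\xi\in P\cH_G$ and $y\in Y$, and recall that $\xi$ is fixed by $K$. If $f\in C(Z,U)$, then $\tau_yf\tau_y$ is the product of the constant $f(y)$ and an element of $N(U)$. So
\begin{equation}\label{Eq.f}
[f][\tau_y]\xi=[\tau_y]\pi(f(y))\xi.
\end{equation}
In particular, if $f$ takes the values $\pm1$, then $[f]$ acts on $[\tau_y]P\cH_G$ as the scalar $f(y)$. Such maps separate the points of $Y$. So these subspaces are mutually orthogonal, and $W$ is an isometry. For $\lambda\in L$, Theorem \ref{T.Cantor}\eqref{L.cocycle} gives
\begin{equation}\label{Eq.lambda}
[\lambda][\tau_y]\xi=[\tau_{\lambda(y)}][\tau_{\lambda(y)}\lambda\tau_y]\xi=[\tau_{\lambda(y)}]\xi.
\end{equation}

It remains to treat $r$. Suppose that $\|\xi\|=1$. By the choice of $P$, we have $\langle[r]\xi,\xi\rangle=\langle\beta\xi,\xi\rangle=\frac12$. The vector $\xi$ is fixed by $\eps$ and $\eps'$, and $[\zeta^2]\xi=-\xi$. So \eqref{Eq.signs} gives
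\[
\langle[r]\xi,[\tau_x]\xi\rangle=\langle[r]\xi,[\tau_{x'}]\xi\rangle=\tfrac12\quad\text{and}\quad\langle[r]\xi,[\tau_{x+x'}]\xi\rangle=-\tfrac12.
\]
Therefore the unit vectors $[r]\xi$ and $\frac12(\xi+[\tau_x]\xi+[\tau_{x'}]\xi-[\tau_{x+x'}]\xi)$ have inner product $1$, and so they are equal. As $r$ commutes with all translations, it follows that $[r]W=W(1\otimes r)$. Together with \eqref{Eq.f} and \eqref{Eq.lambda}, this shows that the range of $W$ is invariant under $K$ and $r=r^{-1}$, and it gives the stated formulas.
\end{proof}

We can now recover the additive relations of $U$ from the group law of $G$.

\begin{lemma}\label{L.Additive}
If $u_1,\dots,u_n\in U$ satisfy $u_1+\dots+u_n=0$ in $\cB(H)$, then $\pi(u_1)+\dots+\pi(u_n)=0$.
\end{lemma}

\begin{proof}
Choose $m$ with $4^m>2n$, and a set $J\subseteq I$ with $2m$ elements. Let $f\in C(Z,U)$ depend only on the coordinates in $J$, with the following list of $4^m$ values: each of $u_1,\dots,u_n$ appears twice, and the remaining values are $1$ and $-1$ in equal numbers.

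Split $J$ into $m$ pairs. Let $\rho\in G$ be the product of the $m$ operators $r(y,y')$ given by the corresponding pairs of basis vectors. It acts only on the first factor of $\ell_2(Y)=\ell_2(\F^J)\otimes\ell_2(\F^{(I\setminus J)})$, by a real symmetric matrix with all entries equal to $\pm2^{-m}$. It is a product of $\Lambda$-conjugates of $r$, so $\tilde\rho=1\otimes\rho$ by Lemma \ref{L.Rigid}. Put $g=\rho f\rho$, and let $q$ be the projection of $\ell_2(Y)$ onto $\ell_2(\{y\mid y|_J=0\})$. Then
\begin{align}
(1\otimes q)\,g\,(1\otimes q)&=\frac{2}{4^m}\Big(\sum_{k=1}^nu_k\Big)\otimes q=0,\label{Eq.corner1}\\
(1\otimes q)\,\tilde g\,(1\otimes q)&=\frac{2}{4^m}\Big(\sum_{k=1}^n\pi(u_k)\Big)\otimes q.\label{Eq.corner2}
\end{align}
The reflection $h=1\otimes(1-2q)$ belongs to $C(Z,U)$, and $\tilde h$ is given by the same formula. By \eqref{Eq.corner1}, the projections $1\otimes q$ and $g(1\otimes q)g^{-1}$ are orthogonal. So $h$ commutes with $ghg^{-1}$.

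This is a relation in the group $G$, so it also holds for $\tilde h$ and $\tilde g$. In other words, $1\otimes q$ commutes with $\tilde g(1\otimes q)\tilde g^*$. Hence, if $a$ denotes the operator in \eqref{Eq.corner2}, then $aa^*$ is a projection. Since $\|a\|\leq2n/4^m<1$, we conclude that $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Linear}]
The vectors fixed by $\Lambda$ and $r$ form the range of $\chi_{\{1\}}(\beta)$. By Lemma \ref{L.Gap}, we get $p_G=\chi_{\{1\}}(\beta)p_K\in\cst(G)$, so $G$ has property (T). It is generated by $L$, by $r$, and by the maps $s_C$ for $s\in S$ and one fixed $C\in\cC$. As $L$ is finitely generated and does not depend on $U$, this proves \eqref{Lin.gen}.

Since $-1\in U$ and $\pi(-u)=-\pi(u)$, clearing denominators in Lemma \ref{L.Additive} shows that $\pi$ respects all rational linear relations. It therefore extends to a unital $*$-homomorphism on $\Q U$, which is $\Q[i]$-linear because $\pi(\zeta)=iP$.

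By Lemma \ref{L.Rigid}, every $\tilde g$ is a $Y\times Y$ matrix with entries in $\pi(\Q U)$, with finitely many nonzero entries in each row and column. So for each $g\in G$ we have a finite sum
\[
[g]P=\sum_{y\in Y}[\tau_y]\,\tilde g_{y,0},\quad\text{and in particular}\quad P[g]P=\tilde g_{0,0}.
\]
The second formula shows that $\pi$ has dense range. The first shows that the ideal generated by $P$ is the closed span of the elements $[\tau_y]a[\tau_{y'}]$, where $y,y'\in Y$ and $a\in P\cst(G)P$. The elements $[\tau_y]P[\tau_{y'}]$ form a system of matrix units, since $W$ is an isometry. This proves \eqref{Lin.ideal}.

Finally, consider the defining representation of $G$ on $H\otimes\ell_2(Y)$. Since $\Lambda$ is transitive on the infinite set $Y\setminus\{0\}$, both $p_\Lambda$ and $p_K$ act as the projection $1\otimes e$ onto $H\otimes\delta_0$. Thus $\beta$ acts as $\frac12\otimes e$, and $P$ acts as $1\otimes e$. It follows that $\pi(a)$ acts as $a\otimes e$ for all $a\in\Q U$, so $\|\pi(a)\|\geq\|a\|$. This completes the proof of \eqref{Lin.dense}.
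\end{proof}

\section{Separable \cstar-algebras inside group \cstar-algebras}\label{S.Separable}

Theorem \ref{T.Linear} only controls algebraic relations among finitely many unitaries. To finish, we encode a separable \cstar-algebra, including its norm, by such relations.

\begin{proof}[Proof of Theorem \ref{T.Group}]
Let $B\subseteq\cB(H_0)$ be the unitization of $A$, faithfully and unitally represented. Choose a countable dense unital $\Q[i]$-$*$-subalgebra $B_0\subseteq B$ such that
\begin{equation}\label{Eq.roots}
a\in B_0\ \text{ and }\ \|a\|\leq1\quad\Longrightarrow\quad(1-a^*a)^{1/2}\in B_0.
\end{equation}
Each self-adjoint contraction $a\in B_0$ is the real part of the unitary $a+i(1-a^2)^{1/2}\in B_0$. So $B_0$ is the rational span of its unitaries. List them as $(w_n)_{n\in\N}$, and put $w_0=1$ and $w_{-n}=w_n^*$.

Let $H=H_0\otimes\ell_2(\Z)$, and write $e_{m,n}$ for the matrix units on $\ell_2(\Z)$. Let $U$ be the group generated by $i1_H$ and the four self-adjoint unitaries
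\begin{align*}
s_1&=\sum_{n\in\Z}1\otimes e_{-n,n},&s_2&=\sum_{n\in\Z}1\otimes e_{1-n,n},\\
s_3&=\sum_{n\in\Z}w_n\otimes e_{-n,n},&s_4&=1-2(1\otimes e_{0,0}).
\end{align*}
All elements of $U$ are monomial matrices with entries in $B_0$. Since $s_2s_1$ is the bilateral shift and $1\otimes e_{0,0}=\frac12(1-s_4)$, the algebra $\Q U$ contains every $1\otimes e_{m,n}$. It then contains $w_n\otimes e_{0,0}=(1\otimes e_{0,-n})s_3(1\otimes e_{n,0})$ for all $n$. Therefore
\begin{equation}\label{Eq.cornerB}
(1\otimes e_{0,0})\,\Q U\,(1\otimes e_{0,0})=B_0\otimes e_{0,0}.
\end{equation}

Let $G$, $P$, and $\pi$ be given by Theorem \ref{T.Linear}. As $U$ has five generators, the number of generators of $G$ is bounded independently of $A$. Define $\Phi(a)=\pi(a\otimes e_{0,0})$ for $a\in B_0$, and let $q=\Phi(1)\leq P$. By \eqref{Eq.cornerB} and Theorem \ref{T.Linear}\eqref{Lin.dense}, $\Phi$ is a $\Q[i]$-linear $*$-homomorphism with dense range in $q\cst(G)q$, and $\|\Phi(a)\|\geq\|a\|$. On the other hand, if $\|a\|\leq1$, then \eqref{Eq.roots} gives
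\[
q-\Phi(a)^*\Phi(a)=\Phi\big((1-a^*a)^{1/2}\big)^2\geq0.
\]
Rescaling by rationals, we see that $\Phi$ is contractive, and hence isometric. So it extends to an isomorphism from $B$ onto $q\cst(G)q$.

As $A$ is an ideal in $B$, the subalgebra $\Phi(A)$ is hereditary in $\cst(G)$. Let $\mathcal I$ be the ideal of $P\cst(G)P$ which it generates. By Theorem \ref{T.Linear}\eqref{Lin.ideal}, the ideal of $\cst(G)$ generated by $\Phi(A)$ is isomorphic to $\mathcal I\otimes\cK(\ell_2)$. A full hereditary subalgebra of a separable \cstar-algebra is stably isomorphic to it, by Brown's theorem \cite{Brown}. Hence $\mathcal I\otimes\cK(\ell_2)\cong A\otimes\cK(\ell_2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C.Dual}]
The spectrum of an ideal of $\cst(G)$ is an open subset of the unitary dual of $G$, and $A\otimes\cK(\ell_2)$ has the same spectrum as $A$. For the last statement, take $A$ abelian.
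\end{proof}

\begin{proof}[Proof of Corollary \ref{C.Hyperbolic}]
Every separable exact \cstar-algebra embeds into the Cuntz algebra $\cO_2$ (\cite{KP}), so it suffices to embed $\cO_2$. Theorem \ref{T.Group} gives a finitely generated group $G$ with $\cO_2\subseteq\cst(G)$. Write $G$ as the direct limit of a sequence of finitely presented groups $G_n$ with surjective connecting maps. Then $\cst(G)$ is the inductive limit of the algebras $\cst(G_n)$. Since $\cO_2$ is semiprojective (\cite{Blackadar}), the embedding lifts to some $\cst(G_n)$. By \cite{BO} (see also \cite{OW}), every finitely presented group is the quotient of a hyperbolic group by a normal subgroup with property (T). We apply this to $G_n$ and conclude by Proposition \ref{P.Kazhdan}\eqref{K.summand}.
\end{proof}

\section{From group \cstar-algebras to maximal uniform Roe algebras}\label{S.Roe}

In this section we prove Theorem \ref{T.Roe}. The passage from a group to a metric space needs finite approximations, which the construction of \S\ref{S.Linear} does not provide. We supply them first.

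\subsection{Limits of finite groups}
A \emph{$d$-marked group} is a group together with a generating $d$-tuple. A sequence of $d$-marked groups $Q_n$ \emph{converges} to a $d$-marked group $\Gamma$ if, for each word $w$ in the generators and all large enough $n$, $w$ is trivial in $Q_n$ exactly when it is trivial in $\Gamma$. We use the following theorem, which combines \cite{Wise} and \cite{Agol}.

\begin{theorem}[Agol and Wise]\label{T.AW}
A group with a finite presentation satisfying the small cancellation condition $C'(1/6)$ is residually finite.\qed
\end{theorem}

\begin{proposition}\label{P.Rips}
Let $G$ be a group with $k$ generators. There is a $(k+32)$-marked group $\Gamma$ which is a limit of finite marked groups, and which has a normal subgroup $\Delta$ with property (T) such that $\Gamma/\Delta\cong G$. In particular, $\cst(G)$ embeds into $\cst(\Gamma)$.
\end{proposition}

\begin{proof}
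We begin with the construction of Rips \cite{Rips}. Let $x_1,\dots,x_k$ generate $G$, and let $a,b$ be two new letters. Let $(\rho_m)_{m}$ be a list which starts with two copies of the empty word, and which continues with the words $x_l^{\pm1}ax_l^{\mp1}$ and $x_l^{\pm1}bx_l^{\mp1}$ and with a set of reduced defining relators of $G$. Choose integers $n_m\geq\max\{42,|\rho_m|\}$ with $n_{m+1}>2n_m$, and set
\[
G_0=\big\langle x_1,\dots,x_k,a,b\ \big|\ \rho_m\,ab^{n_m}ab^{n_m+1}\cdots ab^{2n_m}\ \text{ for all }m\big\rangle.
\]
The subgroup $N_0=\langle a,b\rangle$ is normal in $G_0$, and $G_0/N_0\cong G$. The exponent sums of the first two relators are the linearly independent vectors $(n_m+1)(1,\frac32n_m)$ for $m=1,2$. So $N_0$ has finite abelianization.

For $n_m\leq l<2n_m$, the word $ab^la$ occurs exactly once among the cyclic relators and their inverses. Hence no piece contains this word or its inverse. A piece of the $m$-th relator therefore has length at most $5n_m+1+|\rho_m|\leq7n_m$, whereas the relator has length greater than $n_m^2\geq42n_m$. So the presentation satisfies $C'(1/6)$. The groups defined by finite initial segments of the list of relators converge to $G_0$, and they are residually finite by Theorem \ref{T.AW}. Thus $G_0$ is the limit of a sequence of finite marked groups $Q_n$.

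Next we make the kernel Kazhdan. Embed $G_0$ into $\GL_3(\F[G_0])$ by $g\mapsto\diag(g,g,g)$. It normalizes the subgroup $E=\EL_3(\F[N_0])$, which has property (T) by Theorem \ref{T.EJ}. Put
\[
\Gamma=EG_0\quad\text{and}\quad\Delta=EN_0.
\]
The group $\Gamma$ is generated by the $k+2$ generators of $G_0$ and the thirty elementary matrices with off-diagonal entry in $\{1,a^{\pm1},b^{\pm1}\}$. The subgroup $\Delta$ is normal. Its elements have entries in $\F[N_0]$, so $\Delta\cap G_0=N_0$ and $\Gamma/\Delta\cong G$. For $g,h\in N_0$, the matrices $\diag(g,g^{-1},1)$ and $\diag(h,1,h^{-1})$ lie in $E$ by Whitehead's lemma, and their commutator is $\diag(ghg^{-1}h^{-1},1,1)$. The same holds for the other two diagonal positions, so $E$ contains the commutator subgroup of $N_0$. Hence $E$ has finite index in $\Delta$, and $\Delta$ has property (T).

Finally, the formulas for the generators of $\Gamma$ also define marked subgroups of the finite groups $\GL_3(\F[Q_n])$. Whether a given word in these generators is trivial depends only on the coincidences among finitely many words in $x_1,\dots,x_k,a,b$. So these finite marked groups converge to $\Gamma$. The last statement of the proposition follows from Proposition \ref{P.Kazhdan}\eqref{K.summand}.
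\end{proof}

\subsection{A universal space}
By Theorem \ref{T.Group} and Proposition \ref{P.Rips}, there is $d\in\N$ such that every separable \cstar-algebra embeds into $\cst(\Gamma)$ for some limit $\Gamma$ of finite $d$-marked groups. Let $(Q_n)_{n\in\N}$ list all finite $d$-marked groups up to isomorphism, and let
\[
X=\bigsqcup_{n\in\N}Q_n.
\]
We give each $Q_n$ its right-invariant word metric. For $m\neq n$, we declare the distance between points of $Q_m$ and $Q_n$ to be $m+n+\diam(Q_m)+\diam(Q_n)$. This makes $X$ a u.l.f.\ metric space.

Let $\cF\subseteq\C_u[X]$ be the ideal of matrices with finitely many nonzero entries. It is an increasing union of matrix algebras, so it has a unique \cstar-norm. Hence its closure $\cK$ in $\cstmax(X)$ is an ideal which the canonical map sends isomorphically onto $\cK(\ell_2(X))$. The argument for the next lemma is familiar in the case of box spaces (compare \cite{WY}).

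\begin{lemma}\label{L.Corona}
Let $\Gamma$ be an infinite group which is a limit of finite $d$-marked groups. Then $(\ell_\infty/c_0)\otimes\cst(\Gamma)$ embeds into $\cstmax(X)/\cK$.
\end{lemma}

\begin{proof}
Choose an infinite set $\Omega\subseteq\N$ along which $Q_n$ converges to $\Gamma$, and let $X'=\bigsqcup_{n\in\Omega}Q_n$. For a word $w$ in the generators, let $u_w\in\C_u[X]$ act on each $Q_n$ by left multiplication with $w$. Modulo $\cF$, every element of $\C_u[X]$ is a finite sum $\sum_wf_wu_w$ with $f_w\in\ell_\infty(X)$, and the projection $\chi_{X'}$ is central.

By the choice of $\Omega$, the class of $\chi_{X'}u_w$ modulo $\cF$ depends only on the image of $w$ in $\Gamma$. Moreover, two words with distinct images act differently at all but finitely many points of $X'$. Therefore the summand of $\C_u[X]/\cF$ cut out by $\chi_{X'}$ is the algebraic crossed product $D\rtimes\Gamma$, where $D$ is the quotient of $\ell_\infty(X')$ by the finitely supported functions. The functions which are constant on each $Q_n$ are central in it. So we obtain a $*$-homomorphism
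\[
\Psi\colon\big(\ell_\infty(\Omega)/c_0(\Omega)\big)\otimes\cst(\Gamma)\to\cstmax(X)/\cK.
\]

We view the domain of $\Psi$ as the algebra of continuous $\cst(\Gamma)$-valued functions on the space of nonprincipal ultrafilters on $\Omega$. Let $\omega$ be such an ultrafilter. The limit along $\omega$ of the normalized counting measures on the sets $Q_n$ is a $\Gamma$-invariant state $\phi$ on $D$. Let $L_2(\phi)$ be its GNS space, with cyclic vector $\xi_\phi$, and let $\kappa$ be the associated unitary representation of $\Gamma$. The maps $f\mapsto f\otimes1$ and $g\mapsto\kappa(g)\otimes[g]$ give a $*$-representation of $D\rtimes\Gamma$ on $L_2(\phi)\otimes\cH_\Gamma$. By maximality, it induces a representation of $\cstmax(X)/\cK$. In this representation, $\Psi(a)$ acts on the subspace $\xi_\phi\otimes\cH_\Gamma$ as $a(\omega)$. Since $\omega$ was arbitrary, $\Psi$ is injective.
\end{proof}

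\begin{proof}[Proof of Theorem \ref{T.Roe}]
Let $A$ be separable, and let $B$ be the tensor product of its unitization with $\cO_2$. Choose a limit $\Gamma$ of finite $d$-marked groups with $B\subseteq\cst(\Gamma)$; such a group is necessarily infinite. Lemma \ref{L.Corona} gives an embedding $\Psi$ of $(\ell_\infty/c_0)\otimes B$ into $\cstmax(X)/\cK$. Consider the canonical map
\[
\theta\colon\cstmax(X)/\cK\to\cstu(X)/\cK(\ell_2(X))\subseteq\prod_n\cB(\ell_2(Q_n))\Big/\bigoplus_n\cB(\ell_2(Q_n)).
\]
Every isometry in the algebra on the right is a unitary, so that algebra contains no infinite projections. As the unit of $B$ is properly infinite, it follows that $\theta\circ\Psi=0$.

Let $\mathcal J$ be the kernel of $\cstmax(X)\to\cstu(X)$. Since $\cK$ is mapped isomorphically onto the compact operators, we have $\mathcal J\cap\cK=0$ and $\ker\theta=(\mathcal J+\cK)/\cK\cong\mathcal J$. Hence $(\ell_\infty/c_0)\otimes B$ embeds into $\mathcal J$, and so do its subalgebras $(\ell_\infty/c_0)\otimes A$ and $A$.
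\end{proof}

\begin{proof}[Proof of Corollary \ref{C.vN}]
If a von Neumann algebra $\cM$ is not of the stated form, then its type decomposition shows that it contains a copy of $\prod_n\mathrm M_n(\C)$ (see \cite[\S2.4]{BrownOzawa}). By \cite[Theorem A and the remark at the end of \S2]{Ozawa}, this algebra does not embed into any maximal uniform Roe algebra of a u.l.f.\ metric space.

Conversely, suppose that $\cM$ has the stated form and has separable predual. Then $\cM$ embeds into $\cN\otimes\mathrm M_n(\C)$ for some $n$ and some abelian von Neumann algebra $\cN$ of cardinality at most $2^{\aleph_0}=\aleph_1$. By Parovi\v cenko's theorem \cite{Parovicenko}, every unital abelian \cstar-algebra of density character at most $\aleph_1$ embeds into $\ell_\infty/c_0$. Now apply Theorem \ref{T.Roe} with $A=\mathrm M_n(\C)$.
\end{proof}

\begin{remark}\label{R.Reduced}
The maximal completion is essential to our method. The Kazhdan projection of an infinite group vanishes in the regular representation, and the algebras produced by Theorem \ref{T.Roe} act as zero on $\ell_2(X)$. We do not know whether every separable \cstar-algebra embeds into some $\cstu(X)$. By Theorem \ref{T.Group}, it would be enough to decide this for the full \cstar-algebras of finitely generated Kazhdan groups.
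\end{remark}

\end{document}
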